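# Entropy collapse for Reeb flows at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Between any two contact forms $\alpha_-<\alpha_+$ on a closed contact manifold there is a third that equals $\alpha_-$ outside a set of arbitrarily small measure, and whose topological entropy exceeds that of $\alpha_+$ by arbitrarily little. Hence every contact form can be made to collapse in entropy by a change on a small set, and the Floer-theoretic lower bound for the entropy of Reeb flows on spherizations is sharp.

## 1. Introduction

### 1.1. Main results

Let $(M,\xi)$ be a closed co-oriented contact manifold of dimension $d=2n-1\ge3$. Abbondandolo, Alves, Sağlam and Schlenk showed that $\xi$ has contact forms of volume one and arbitrarily small topological entropy [AASS, Theorem 1.1]. We prove a sharp version of this result. Contact forms are smooth and positive throughout, so any two can be compared pointwise.

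**Theorem 1.1.** *Let $\alpha_-<\alpha_+$ be contact forms for $\xi$, and let $\varepsilon>0$. There is a contact form $\alpha$ for $\xi$ such that*

1. $\alpha_-\le\alpha\le\alpha_+$;
2. $\alpha=\alpha_-$ *outside a set of measure less than* $\varepsilon$;
3. $h_{\rm top}(\alpha)<h_{\rm top}(\alpha_+)+\varepsilon$ *and* $\Gamma(\alpha)<\Gamma(\alpha_+)+\varepsilon$.

Here $\Gamma(\alpha)=\lim_{t\to\infty}\frac1t\log\|d\phi^t_\alpha\|_\infty$ is the norm growth of the Reeb flow $\phi_\alpha^t$. Let $\mu_\alpha$ be the measure given by $\alpha\wedge(d\alpha)^{n-1}$, and let $\omega_n$ be the volume of the unit ball in $\mathbb R^n$. As in [AASS], put
$$\operatorname{vol}_\alpha(M)=\frac{\mu_\alpha(M)}{n!\,\omega_n},\qquad \widehat h_{\rm top}(\alpha)=\operatorname{vol}_\alpha(M)^{1/n}\,h_{\rm top}(\alpha).$$
Taking $\alpha_-=\alpha_0$ and $\alpha_+=\sigma\alpha_0$ in Theorem 1.1, we find for every contact form $\alpha_0$ and every $\sigma\geq1$ that
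$$\inf\big\{\widehat h_{\rm top}(f\alpha_0)\ :\ 1\le f\le\sigma\big\}\ \le\ \frac{\widehat h_{\rm top}(\alpha_0)}{\sigma}.\tag{1.1}$$
The same holds for the norm growth. Letting $\sigma\to\infty$ recovers the collapse theorem of [AASS].

Now let $M$ be the spherization $S^*Q$ of a closed $n$-manifold. Its Reeb flows are generated by Hamiltonians $H$ on $T^*Q$ that are fiberwise homogeneous of degree one and positive off the zero section. For a smooth Finsler Hamiltonian $F$ put $\sigma(H;F)=\max(H/F)/\min(H/F)$, and let $\widehat h_{\rm vol}(F)$ be its normalized volume entropy.

**Theorem 1.2.** *For every $\sigma\ge1$,*
$$\frac{\widehat h_{\rm vol}(F)}{\sigma}\ \le\ \inf\big\{\widehat h_{\rm top}(H):\sigma(H;F)\le\sigma\big\}\ \le\ \frac{\widehat h_{\rm top}(F)}{\sigma}.$$
*Both inequalities are equalities if $F$ is Riemannian of non-positive curvature.*

The lower bound is [AASS, Proposition 3.1], which rests on [MS]. The upper bound is (1.1), because multiplying the contact form of $F$ by $f$ gives the Hamiltonian $F/f$. The two bounds agree in non-positive curvature by Manning's equality $h_{\rm top}=h_{\rm vol}$ [Man]. So neither (1.1) nor the entropy bound in Theorem 1.1 can be improved in general.

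### 1.2. The case of surfaces of higher genus

On the closed orientable surface of genus $k\ge2$, the Riemannian minimum of $\widehat h_{\rm top}$ is $2\sqrt{\pi(k-1)}$, attained by the hyperbolic metrics [Kat]. If $F$ is hyperbolic, Theorem 1.2 gives
$$\inf\big\{\widehat h_{\rm top}(H):\sigma(H;F)\le\sigma\big\}=\frac{2\sqrt{\pi(k-1)}}{\sigma}.$$
Katok's inequality therefore fails for star fields arbitrarily $C^0$-close to the hyperbolic one.

The module of starshapedness is $\sigma(H)=\inf_F\sigma(H;F)$. Together with [AASS, Proposition 1.6] we obtain
$$\frac{\sqrt{2(k-1)}}{\sigma}\le\inf\big\{\widehat h_{\rm top}(H):\sigma(H)\le\sigma\big\}\le\frac{2\sqrt{\pi(k-1)}}{\sigma}.$$
This determines the rate of collapse. The exact constant in this last estimate involves the minimal entropy problem for Finsler metrics, which is not addressed here.

### 1.3. Further consequences and earlier work

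Theorem 1.1 also implies the following on every $(M,\xi)$.

* The contact forms of entropy less than $\varepsilon$ are $L^p$-dense among all contact forms, for every $\varepsilon>0$ and $p<\infty$. By Theorem 1.2 this can fail for $p=\infty$.
* A contact form of positive entropy is never a $C^0$-local minimum of $\widehat h_{\rm top}$.
* Over the forms $\alpha_-<\alpha\le\alpha_+$ one has $\inf\widehat h_{\rm top}=\operatorname{vol}_{\alpha_-}(M)^{1/n}\inf h_{\rm top}$.

The forms in [AASS] are built from Giroux's open books, and their position relative to a given form is not estimated. Later work established stability properties of entropy. In dimension three it is $C^0$-lower semicontinuous at generic contact forms [ADMP]. For a Hamiltonian surface diffeomorphism it cannot drop much under perturbations supported in disjoint discs of small area [AMS]. We know of no earlier upper bound for the rate of collapse.

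### 1.4. Outline of the proof

No open books are used. We start near $\alpha_+$ and push the form down to $\alpha_-$ inside long thin flow boxes (§6). This speeds up the flow by a bounded factor, which is harmless if the orbits in the boxes have small Lyapunov exponents.

The main task is thus to make the exponents small on most of $M$ without raising the topological entropy (§5). We do this by exchanging the most expanded and most contracted directions along long typical orbit segments. Each round lowers the sum of the positive exponents by $\kappa$ and creates new complexity of order $\kappa$. That complexity appears only along segments whose own entropy is below the permitted value, so it does not accumulate over the rounds.

The orbit segments are constructed in §3, and the entropy of the modified flows is estimated in §4. A conjugation in §7 gives the exact equality in Theorem 1.1(2).

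The exchange of directions is an idea of Mañé and Bochi; see [Boc, BV]. Erchenko and Katok [EK] lowered the Liouville entropy of negatively curved surfaces while controlling the topological entropy. Radial models like those of §6 occur in [ABHS, AASS], and §7 is a contact analogue of Alberti's theorem [Alb].

## 2. Recollections and tools

### 2.1. Entropy and Lyapunov exponents

We drop the index $\alpha$ when the form is fixed. For a linear map $A$ with singular values $s_i$, the induced map on the exterior algebra has norm $\|\Lambda A\|=\prod\max(1,s_i)$. For $\mu$-almost every $x$, let $\chi(x)$ be the largest Lyapunov exponent and
$$\Sigma(x)=\lim_{t\to\infty}\tfrac1t\log\|\Lambda\, d\phi^t(x)\|$$
the sum of the positive ones. Since $d\phi^t$ is symplectic on $\xi$, we have $\chi\le\Sigma\le(n-1)\chi$. Also $\chi\le\Gamma$.

A *Bowen ball* of length $t$ and radius $\rho$ consists of the points whose orbits stay $\rho$-close to a given orbit during $[0,t]$. Embed $M$ in a Euclidean space. Given $r$, a *chart* is a $C^r$ map $[0,1]^d\to M$, not necessarily injective, whose derivatives of orders $1,\dots,r$ have norm at most $1$.

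Besides the theorems of Birkhoff and Oseledets, we use the following results.

**(E1)** The topological entropy is upper semicontinuous in the $C^\infty$ topology [Yom, New].

**(E2)** For almost every $x$, the ergodic component of $\mu$ through $x$ has entropy $\Sigma(x)$ [Pes]. In particular $\Sigma\le h_{\rm top}$. The Shannon–McMillan–Breiman theorem then gives the following for all $a,\varepsilon,\rho>0$. After removing a set of arbitrarily small measure, $\{\Sigma\le a\}$ is covered for every $t\geq0$ by $Ce^{(a+\varepsilon)t}$ Bowen balls of length $t$ and radius $\rho$. The same holds for the reversed flow.

**(E3)** For an ergodic finite-valued process of entropy $h>0$, the initial word of length $k$ almost surely first recurs at time $e^{(h+o(1))k}$ [OW].

**(E4)** For every $\varepsilon>0$ there are $r,\rho_0,C$ with the following property. Let $\iota$ be a chart and $D$ a Bowen ball of length $k\in\mathbb N$ and radius $\rho_0$. Then $\iota^{-1}(D)$ is covered by the images of at most $Ce^{\varepsilon k}$ $1$-Lipschitz maps $\theta:[0,1]^d\to[0,1]^d$ such that $\phi^l\circ\iota\circ\theta$ is a chart for $l=0,\dots,k$. This is Yomdin's reparametrization theorem [Yom, Gro]; see also [BLY, Lemma 3.3], applied to a high iterate of $\phi^1$.

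We measure the size of the exponents by
$$E_a(\alpha)=\int(\Sigma-a)_+\,d\mu=\inf_{t>0}\int\Big(\tfrac1t\log\|\Lambda\,d\phi^t\|-a\Big)_+d\mu .$$
The second equality follows from subadditivity, Jensen's inequality and dominated convergence. Being infima of continuous functions, $E_a$ and $\Gamma$ are upper semicontinuous in the $C^\infty$ topology.

### 2.2. Changing the form in a flow box

On $\mathbb R^{2n-2}$ let $J$ be the standard complex structure and $\lambda=\frac12\langle Jz,dz\rangle$. Gradients are taken in $z$.

**Lemma 2.1.** *Let $U\subset\mathbb R^{2n-2}$ be open. Let $F(z,t)>0$ be smooth and equal to $1$ outside a compact subset of $U\times(0,L)$, and suppose $F-\frac12\langle\nabla F,z\rangle>0$. Then $\Psi(z,t)=(z/\sqrt F,t)$ is a diffeomorphism supported in $U\times(0,L)$.*

*Put $f=F\circ\Psi^{-1}$. The Reeb orbits of $f\,(dt+\lambda)$ all cross $U\times[0,L]$ from bottom to top. The one starting at $(z,0)$ reaches $(K(z),L)$ at time $L+\tau(z)$, where*
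$$K(z)=z(L),\qquad L+\tau(z)=\int_0^L\Big(F-\tfrac12\langle\nabla F,z\rangle\Big)(z(t),t)\,dt,$$
*and $z(t)$ solves $\dot z=-J\nabla F$, $z(0)=z$.*

*Proof.* The inequality says that $|z|^2/F$ has positive derivative along rays, so $\Psi$ is a diffeomorphism. One computes $\Psi^*(f\,(dt+\lambda))=F\,dt+\lambda$. The differential of this form has kernel spanned by $\partial_t-J\nabla F$, and the form takes the value $F-\frac12\langle\nabla F,z\rangle$ on this vector. ∎

We call $K$ the *holonomy* and $\tau$ the *delay*. To centre a flow box at $z_*$ we use the coordinates
$$z'=z-z_*,\qquad t'=t+\tfrac12\langle Jz_*,z-z_*\rangle,\tag{2.1}$$
in which $dt+\lambda$ keeps its form.

### 2.3. A cross-section

There is a finite disjoint union $S$ of closed cubes, each in a slice $\{t=\text{const}\}$ of a Darboux chart, whose interior meets all orbit segments of some fixed length $t^*$ (compare [BW]). To construct it, cover $M$ by finitely many Darboux boxes and treat them in turn. A vertical segment in a box meets the cubes already chosen in finitely many points. Hence small cubes at suitable distinct heights avoid the earlier ones and meet all vertical segments.

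We use the Darboux coordinates on each cube, and regard different cubes as far apart. The return map $P:S\to S$ preserves the measure $\nu$ given by $(d\lambda)^{n-1}$, and $\mu=\nu\otimes dt$.

Let $\Delta\subset S$ consist of the points whose orbit meets $\partial S$ during $[-t^*,t^*]$. This set lies in finitely many compact pieces of hypersurfaces. Off $\Delta$, the maps $P^{\pm1}$ are symplectic, and they and the return time have bounded derivatives of each order. Fix $t_*>0$ smaller than all return times, and a smooth function $\beta\ge0$ of integral one supported in $(0,t_*)$.

For an orbit $x_i=P^ix_0$, let $t_i$ be the flight time from $x_0$ to $x_i$. For any sequence $\mathbf z=(z_0,\dots,z_N)$ in $S\setminus\Delta$ and $i\le j$ put
$$A_{ij}(\mathbf z)=DP(z_{j-1})\cdots DP(z_i).$$
Sequences carry the maximum norm.

**Lemma 2.2.** *Let $\ell\ge N$ be large and $\chi\geq0$. Let $\mathbf x=(x_0,\dots,x_N)$ be an orbit at distance at least $1/\ell$ from $\Delta$, with $\|A_{ij}(\mathbf x)\|\le\ell e^{\chi(t_j-t_i)}$.*

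(a) *If $|\mathbf z-\mathbf x|\le\ell^{-4}$, then $\|D^kA_{ij}(\mathbf z)\|\le C_k\ell^{2k+1}e^{\chi(t_j-t_i)}$ for all $k\ge0$.*

(b) *If $\delta e^{\chi t_N}\le\ell^{-7}$, $|z_0-x_0|\le\delta$ and $|z_{i+1}-Pz_i|\le\delta$ for all $i$, then $|\mathbf z-\mathbf x|\le4\ell^2\delta e^{\chi t_N}$.*

*Proof.* Suppose $\|M_i-DP(x_i)\|\le\ell^{-3}$ for all $i$. Expanding in these differences gives
$$\|M_{j-1}\cdots M_i\|\le\ell(1+\ell^{-2})^Ne^{\chi(t_j-t_i)}\le2\ell e^{\chi(t_j-t_i)}.$$
A derivative of order $k$ of $A_{ij}$ is a sum of at most $N^k$ terms. Each consists of at most $k$ bounded factors and $k+1$ such products. This proves (a).

For (b), take $M_i$ to be the mean of $DP$ on $[x_i,z_i]$. Then $|z_{i+1}-x_{i+1}-M_i(z_i-x_i)|\le\delta$, and the claim follows by induction on $i$. ∎

## 3. Long typical orbit segments

We need flow boxes of length $T$ that are determined by knowing an orbit to precision $e^{-o(T)}$. Very fast recurrence would prevent this, so we first remove it.

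### 3.1. Slow recurrence is generic

Let $Z_\alpha(\rho,T)$ be the compact set of $x\in M$ with $\operatorname{dist}(\phi^t_\alpha x,x)\le\rho$ for some $t\in[1,T]$. Let $\mathcal O_m$ be the set of contact forms such that
$$\mu_\alpha\big(Z_\alpha(\rho,m|\log\rho|)\big)<1/m\quad\text{for some }\rho\in(0,1/m).$$

**Lemma 3.1.** *Each $\mathcal O_m$ is open and dense in the $C^\infty$ topology.*

*Proof.* For $\alpha'$ near $\alpha$, the set $Z_{\alpha'}(\rho,T)$ lies in a small neighbourhood of $Z_\alpha(\rho,T)$. This gives openness.

For density fix $\alpha$ and $R\ge3$. Let $\rho\to0$ and put $N=\lceil m'|\log\rho|\rceil$, with $m'$ a large constant. "Most points" means all points outside a set whose measure tends to zero. We construct forms $\alpha'$, equal to $\alpha$ near $S$ and converging to $\alpha$ in $C^R$, whose return maps $P'$ satisfy
$$|P'^qx-x|>\rho^{1/2}\qquad(1\le q\le N)\tag{3.1}$$
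for most $x\in S$.

This suffices. Given a point of $Z_{\alpha'}(\rho,m|\log\rho|)$, the last point $x\in S$ on its past orbit returns within $C\rho$ of itself. So $x$ either violates (3.1) or is $\rho^{1/2}$-close to $\partial S$.

**Step 1: Positive exponents.** By (E2) and Abramov's formula, almost every ergodic component in $\{\chi>0\}$ has positive entropy with respect to a fine enough partition of $S$ into cubes. Two points at distance at most $\rho^{1/2}$ have the same itinerary for $c|\log\rho|$ steps, unless the first comes $\rho^{1/4}$-close to $\Delta$ or to the walls of the partition during these steps. By (E3), most points of $\{\chi>0\}$ therefore satisfy (3.1) for the unperturbed map $P$.

**Step 2: Zero exponents.** Put $s=\rho^{1/(4R+8)}$. By Oseledets' theorem there is $\ell=\rho^{-o(1)}$ such that, for most $y\in\{\chi=0\}$, the orbit $(P^iy)_{|i|\le N}$ satisfies the hypothesis of Lemma 2.2 with $\chi=0$. Call this set of points $Y_0$. Applying that lemma to $P$ and $P^{-1}$ gives
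$$\|DP^q\|,\ \|D^2P^q\|\le\rho^{-o(1)}\quad\text{within distance }s^{1/4}\text{ of }Y_0,\quad |q|\le N.\tag{3.2}$$
We claim that most $y\in Y_0$ satisfy, for all $1\le q\le N$,
$$|P^qy-y|\le s^{1/2}\ \Longrightarrow\ \|DP^q(y)-\mathrm{id}\|\le s^{1/16}.\tag{3.3}$$
If this fails for $y$ and $q$, then by (3.2) some directional derivative of a component of $P^q-\mathrm{id}$ exceeds $\frac12s^{1/16}$ on the ball of radius $s^{1/4}$ about $y$. In this ball the set $\{|P^q-\mathrm{id}|\le s^{1/2}\}$ has relative measure $O(s^{3/16})$. Cover the exceptional points by such balls with bounded overlap, and sum over $q$. The claim follows.

**Step 3: A random drift.** Take a grid of mesh $s$. For each cube $Q$ that meets $Y_0$, choose independently a vector $v_Q$, uniformly distributed in the ball of radius $\rho^{1/4}=s^{R+2}$. Let $z_Q$ be the centre of $Q$. Let $b_Q$ be a standard cut-off supported in $Q$ and equal to $1$ at distance at least $s/4N^2$ from $\partial Q$. Apply Lemma 2.1 over $Q$ with
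$$F=1+\beta(t)\,b_Q(z)\,\langle Jv_Q,z-z_Q\rangle .$$
The resulting forms converge to $\alpha$ in $C^R$. We have $P'=P\circ K$, where $K$ is translation by $v_Q$ at the points of $Q$ at distance at least $s/2N^2$ from $\partial Q$.

If one of $x,\dots,P^Nx$ lies in a chosen cube, then $\|DP^N(x)\|\le e^{o(N)}$ by (3.2). So these iterates are unchanged for most $x\in\{\chi>0\}$, and Step 1 gives (3.1).

Most $x\in Y_0$ satisfy (3.3) and keep distance $s/N^2$ from the grid for $N$ steps. Fix such an $x$ and $q\le N$. By Lemma 2.2(b), the perturbed orbit stays within $\rho^{1/4-o(1)}$ of the original one. Thus (3.1) can fail at $q$ only if $|P^qx-x|\le s^{1/2}$.

In that case let $Q$ be the cube containing $x$, and $I=\{0\le i<q:P^ix\in Q\}$. By Lemma 2.2(a) and (3.3), for all values of the parameters,
$$\frac{\partial P'^q(x)}{\partial v_Q}=\sum_{i\in I}DP^q(x)\,DP^i(x)^{-1}+o(1)=|I|\cdot\mathrm{id}+o(1).$$
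Since $0\in I$, the map $v_Q\mapsto P'^q(x)$ shrinks distances by at most a factor $2$. So (3.1) fails at $q$ with probability $O(\rho^{1/4})$. Summing over $q$ and using Fubini's theorem, we find vectors $v_Q$ for which (3.1) holds at most points. ∎

Call a form *generic* if it lies in every $\mathcal O_m$. By Baire's theorem generic forms are dense.

### 3.2. Excursions

Given $B\subset S$ and $x\in B$, the *excursion* of $x$ is its orbit up to the first return to $B$. Let $N=N(x)$ be its number of $P$-steps and $T=T(x)$ its duration. The two are comparable. Write $\mathbf x=(x_0,\dots,x_N)$ and $A_{ij}=A_{ij}(\mathbf x)$.

The next lemma provides a sequence of pairs $Y\subset B$, whose index we suppress. From now on, limits and the symbol $o(\cdot)$ refer to this sequence and are uniform in $x\in Y$. We write $X\preceq X'$ for $X\le e^{o(T)}X'$.

**Lemma 3.2.** *Let $\alpha$ be generic. There is a sequence of finite unions of cubes $B\subset S$ and Borel sets $Y\subset B$ with the following properties for $x\in Y$.*

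**(Y1)** *$T$ is bounded on each $Y$, $\inf_YT\to\infty$, and $\int_YT\,d\nu\to\mu(M)$.*

**(Y2)** *$\operatorname{dist}(x_i,\Delta\cup\partial B)\succeq1$ for $0\le i\le N$. For $0\le k\le N^2$, the points $x_0,x_N$ have distance at least $2^{-k}N^{-5}$ from the dyadic grid of mesh $2^{-k}$.*

**(Y3)** *With $\chi=\chi(x)$ and $\Sigma=\Sigma(x)$,*
$$\|A_{ij}\|\preceq e^{\chi(t_j-t_i)},\qquad\|A_{0N}\|\succeq e^{\chi T},\qquad\|\Lambda A_{0N}\|\preceq e^{\Sigma T}.$$
*There are complementary projections $\Pi_i^\pm$, intertwined by the $A_{ij}$, with $\|A_{ij}\Pi_i^-\|\preceq1$ and $\|A_{ij}^{-1}\Pi_j^+\|\preceq1$.*

**(Y4)** *Fix $a,\varepsilon,\rho>0$. Far enough along the sequence, each set $\{x\in Y:\Sigma(x)\le a,\ \lfloor T(x)\rfloor=k\}$ is covered by $e^{(a+\varepsilon)k}$ Bowen balls of length $k$ and radius $\rho$.*

*Proof.* Take $\rho$ as in the definition of $\mathcal O_m$, put $l=|\log\rho|$, and let $m\to\infty$. For a small constant $c>0$, most $x\in S$ satisfy
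$$|P^qx-x|>c\rho\quad\text{for }1\le q\le N_1=\lfloor cml\rfloor .$$
Indeed, otherwise $\phi^{[0,t_*]}x\subset Z_\alpha(\rho,ml)$. (If the flight time is less than $1$, repeat it a bounded number of times.)

Divide $S$ into cubes of diameter between $c\rho/2$ and $c\rho$. By Markov's inequality, for most $x$ at least half of $x,\dots,P^{N_1-1}x$ have the displayed property, and these points lie in different cubes. Put each cube into $B$ independently with probability $1/(l\sqrt m)$. The orbit of such an $x$ misses $B$ with probability at most $e^{-c\sqrt m/4}$. We can therefore choose $B$ so that $\nu(B)=O(1/(l\sqrt m))$ and the excursions fill most of $M$.

The excursions with $N\le m^{1/4}l$ fill a set of measure $O(m^{-1/4})$. Discard them. On the others $N\to\infty$ and $\rho=e^{-o(N)}$.

For given $N$, consider the $\rho N^{-3}$-neighbourhood of $\Delta\cup\partial B$ together with the neighbourhoods of the dyadic grids in (Y2). This set has measure $O(N^{-3})$. Excursions are disjoint apart from their endpoints, so those with $N$ steps that meet it fill a set of measure $O(N^{-2})$. Discarding them for all $N$ costs measure $o(1)$ and gives (Y2).

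Let $\Pi^+$ project onto the Oseledets spaces with positive exponent along the other ones. Fix $\varepsilon>0$. By the theorems of Oseledets and Birkhoff, for almost every $y$ the inequalities in (Y3) hold on all orbit segments through $y$, with $C(y)e^{\varepsilon N}$ in place of $e^{o(T)}$. The function $C(y)$ is bounded on a set of almost full measure. Keep the excursions that meet this set.

For (Y4), keep those excursions in $\{\Sigma\le a\}$ that meet the set provided by (E2). Such an excursion is determined, to the required precision, by the approximate time of a visit to this set, a backward Bowen ball and a forward Bowen ball. The two lengths add up to $k+O(1)$, so there are at most $Cke^{(a+\varepsilon)k}$ possibilities.

Since $\inf N\to\infty$, a diagonal argument over rational values of the parameters gives (Y3) and (Y4). Finally, discard a set of very long excursions of measure $o(1)$. ∎

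For $z$ near $x$ put $\mathbf z(z)=(z,Pz,\dots,P^Nz)$, and define
$$\mathcal N(x,\rho)=\{\mathbf z:|\mathbf z-\mathbf x|<\rho\},\qquad W(x,\rho)=\{z:\mathbf z(z)\in\mathcal N(x,\rho)\}.$$

**Lemma 3.3.** *Fix $\kappa>0$. Let $x\in Y$ and $\rho\le e^{-\kappa T}$. Far enough along the sequence the following hold.*

(a) *$W(x,\rho)\subset B$. The excursions of its points have $N$ steps, last $T+o(1)$, and stay $o(1)$-close to that of $x$ at equal times.*

(b) *On $\mathcal N(x,\rho)$ we have $\|D^kA_{ij}(\mathbf z)\|\preceq e^{\chi T}$ for each $k\ge0$.*

(c) *If $\mathbf w$ is the difference of two orbits starting in $W(x,\rho)$, or a linearized orbit along one of them, then $|\mathbf w|\preceq|w_0|+|w_N|$.*

*Proof.* Part (a) follows from (Y2), and (b) from Lemma 2.2. In (c) we have $w_{k+1}=DP(x_k)w_k+e_k$ with $|e_k|\le C\rho|\mathbf w|$. Hence
$$w_i=A_{0i}\Pi_0^-w_0+A_{iN}^{-1}\Pi_N^+w_N+\sum_{k<i}A_{k+1,i}\Pi^-_{k+1}e_k-\sum_{k\ge i}A_{i,k+1}^{-1}\Pi^+_{k+1}e_k .$$
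By (Y3), $|\mathbf w|\preceq|w_0|+|w_N|+\rho|\mathbf w|$. The last term can be absorbed on the left. ∎

## 4. The entropy of a surgery

Let $\alpha$ be generic. For each pair $Y\subset B$, suppose we are given finitely many disjoint open sets $U\subset B$, called *cells*, each with a marked point $x\in U\cap Y$. Put $L=\lfloor T(x)\rfloor-3$. The *tube* of $U$ is $\phi^{[0,L]}U$, and on it $\alpha=dt+\lambda$.

A *surgery* is a form $\alpha'=f\alpha$, with $f-1$ compactly supported in the interiors of the tubes, such that all Reeb orbits in a tube run from its bottom to its top. Define $K$ and $\tau$ as in Lemma 2.1. We assume the following for fixed positive constants $a,b,c,\kappa,\gamma$ with $\gamma\geq\kappa$.

**(S1)** $\Sigma(x)\le a$ and $U\subset W(x,e^{-\kappa T})$.

**(S2)** For $z\in U$, the set $W(z,e^{-\gamma T})$ meets $O(1)$ cells.

**(S3)** On $U$ we have $(K,\tau)=\mathbf F\circ\mathbf z$, where $\mathbf F$ is smooth on the $e^{-\gamma T}$-neighbourhood of $\mathbf z(U)$ and $\|D^k\mathbf F\|\preceq e^{k\gamma T}$ for each $k\ge1$.

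**(S4)** $L+\tau\ge(c-o(1))L$ and $\|D(P^N\circ K)\|\preceq e^{bT}$.

By (S1) and Lemma 3.3 the tubes are embedded and disjoint. After leaving a tube, an orbit needs more than two time units to reach $B$.

**Proposition 4.1.** *Under these assumptions,*
$$\limsup h_{\rm top}(\alpha')\le\max\Big\{h_{\rm top}(\alpha),\frac{a+d\gamma}{c}\Big\},\qquad\limsup\Gamma(\alpha')\le\max\Big\{\Gamma(\alpha),\frac bc\Big\}.$$

*Proof.* Let $\psi^t$ be the Reeb flow of $\alpha'$, and let $h$ be the first maximum. Fix $\varepsilon>0$ and take $r,\rho_0$ from (E4) for the original flow $\phi^t$.

**Step 1: Complexity.** For $X\subset M$ and $g:X\to M$, let $\mathcal C(g)$ be the least $p$ with the following property. For every chart $\iota$ there are $1$-Lipschitz maps $\theta_1,\dots,\theta_p$ of $[0,1]^d$ to itself and charts $\iota_1,\dots,\iota_p$ such that each $u\in\iota^{-1}(X)$ can be written $u=\theta_i(v)$ with $g(\iota(u))=\iota_i(v)$.

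This number is submultiplicative under composition and subadditive under unions of domains. By (E4) and the definition of entropy,
$$\mathcal C(\phi^k)\le C_0e^{(h+2\varepsilon)k}\qquad(k\in\mathbb N).\tag{4.1}$$

**Step 2: Passages.** An *entry point* is a point $y=\phi^sz$ with $z$ in a cell and $-1\le s<0$. Its *duration* is the least integer $k>L+\tau(z)-s$. We have
$$\psi^k(y)=\phi^L(\widehat Ky),\qquad\widehat Ky=\phi^{\,k+s-L-\tau(z)}(Kz)\in\phi^{(0,1]}U.$$
Let $X_k$ be the set of entry points of duration $k$. We claim that, far enough along the sequence,
$$\mathcal C(\psi^k|_{X_k})\le e^{(h+O(\varepsilon))k}\quad\text{for all }k.\tag{4.2}$$

Fix a chart and a value of $L$. By (S1) and (Y4), the corresponding entry points lie in $Ce^{(a+\varepsilon)L}$ Bowen balls of length $L+6$ and radius $\rho_0$. Apply (E4) to each ball, and subdivide the parameter cubes into cubes of side comparable to $\delta=e^{-(\gamma+\varepsilon)L}$. This gives at most $Ce^{(a+2\varepsilon)L}\delta^{-d}$ charts $\iota'$ for which the $j$-th derivative of $\phi^l\circ\iota'$ is at most $\delta^j$, for $1\le j\le r$ and $0\le l\le L+6$.

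Suppose $\iota'$ meets an entry point $\phi^sz\in X_k$ of a cell $U$ with this value of $L$. Each $P^iz$ is obtained from some $\phi^l(\phi^sz)$ by flowing to $S$ for a bounded time. Hence $s$ and $\mathbf z(z)$ extend to functions on the whole parameter cube, with $j$-th derivatives $O(\delta^j)$. An orbit cannot meet two cells within two time units, so these extensions give the correct values at every entry point in the image of $\iota'$. By (S2), only $O(1)$ cells occur.

For each of these cells, (S3) and the chain rule show that the derivatives of orders $1,\dots,r$ of $\mathbf F\circ\mathbf z$ on the parameter cube are $o(1)$. The formula for $\widehat K$ thus defines a chart that agrees with $\widehat K\circ\iota'$ at the entry points in question.

Finally, $\phi^{[0,1]}U$ lies in $O(1)$ Bowen balls of length $L$ and radius $\rho_0$. So $\phi^L$ has complexity at most $Ce^{\varepsilon L}$ on this set. The total count for the given $L$ is at most $Ce^{(a+d\gamma+(d+3)\varepsilon)L}$. By (S4) we have $L\le(1+o(1))k/c$, and summing over $L$ proves (4.2).

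**Step 3: Concatenation.** Every $\psi^1$-orbit leaves the union of the tubes after a bounded number of steps, so we may start outside it. There $\psi^1=\phi^1$, except at entry points.

Fix a large integer $k_0$, and go so far along the sequence that all durations exceed $k_0$. Cut each orbit into passages, unmodified blocks of length $k_0$, and shorter unmodified blocks that precede a passage. Up to time $t$ there are at most $2t/k_0+2$ pieces. For large $k_0$, both the number of patterns of cuts and the product of the constants $C_0$ from (4.1) are $O(e^{\varepsilon t})$.

For each pattern apply (4.1) and (4.2) successively. This covers the initial points by $O(e^{(h+O(\varepsilon))t})$ parametrized subsets of $[0,1]^d$. On each, the positions at all cut times are $1$-Lipschitz functions of the parameter. For a fixed surgery the pieces have bounded length. So for any $\rho>0$, a subdivision independent of $t$ yields sets whose orbits stay $\rho$-close during $[0,t]$. Hence $h_{\rm top}(\alpha')\le h+O(\varepsilon)$.

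For the norm growth, note that $d\psi^k$ preserves $\xi$ and the Reeb field, and that $\alpha'=\alpha$ near both ends of a passage. By (S4),
$$\|d\psi^k(y)\|\le C\|D(P^N\circ K)(z)\|\le e^{(b/c+\varepsilon)k}\qquad(y\in X_k).$$
On unmodified blocks, $\|d\phi^k\|\le Ce^{(\Gamma(\alpha)+\varepsilon)k}$. Multiplying over the pieces gives the second estimate. ∎

## 5. Lowering the Lyapunov exponents

**Proposition 5.1.** *Let $\alpha$ be generic and $0<\kappa\le a/n$. There is a sequence of contact forms $\alpha'$ converging uniformly to $\alpha$ such that*
$$\limsup h_{\rm top}(\alpha')\le\max\{h_{\rm top}(\alpha),a+2d\kappa\},\qquad\limsup\Gamma(\alpha')\le\Gamma(\alpha),$$
$$\limsup E_{a-\kappa}(\alpha')\le h_{\rm top}(\alpha)\,\mu\{\Sigma>a\}.$$

*Proof.* By a diagonal argument it suffices to fix $\delta>0$ and prove the last estimate with an additional error $O(\delta)$.

**Step 1: The cells.** Let $x\in Y$ satisfy $a-\kappa<\Sigma(x)\le a$. Then $\chi(x)\ge\kappa$. Let $\eta$ be the power of $2$ in $(\frac12e^{-\kappa T},e^{-\kappa T}]$. Let $Q\ni x_0$ and $Q'\ni x_N$ be the open dyadic cubes of side $\eta$, and put
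$$U=\{z\in W(x,\eta^{1/2}):z\in Q,\ P^Nz\in Q'\}.$$
Lemma 3.3(c) gives
$$|\mathbf z(z)-\mathbf x|\preceq\eta\qquad(z\in U).\tag{5.1}$$

If two such sets meet, they have the same $N$, and their values of $\eta$ differ by at most a factor $2$. By (5.1) and the nesting of dyadic cubes, one contains the other. As cells we take finitely many maximal sets that cover all but $o(1)$ of $Y\cap\{a-\kappa<\Sigma\le a\}$, measured by $T\,d\nu$.

Condition (S1) holds with $\kappa/2$ in place of $\kappa$. Condition (S2) holds with $\gamma=2\kappa$: by (5.1) a cell meeting $W(z,e^{-\gamma T})$ is determined by its two cubes, for which there are $O(1)$ choices.

**Step 2: The perturbation.** Fix a cell. Put $A=A_{0N}(\mathbf x)$ and $s=\|A\|$. By (Y3), $s\succeq e^{\chi T}$, so $s^{-1}\preceq\eta$. Choose unit vectors $e,e'$ with $Ae=se'$ and $A^{\top}e'=se$. Symplectic matrices satisfy $A^{-1}J=JA^{\top}$, and therefore
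$$s^{-1}Ae=e',\qquad s^{-1}A^{-1}Je'=Je.\tag{5.2}$$

Fix a $\mathbb Z^2$-periodic, locally finite family of disjoint closed discs of density at least $1-\delta$ in $\mathbb R^2$. Let $V$ be a smooth periodic function that near each disc equals $\frac\pi4$ times the squared distance to its centre. Let $b_Q,b_{Q'}$ be standard cut-offs with compact support in $Q,Q'$, equal to $1$ at distance at least $\frac12\eta N^{-5}$ from the boundary. With $\zeta=\eta^2$, define
$$G(z,\tilde z)=b_Q(z)\,b_{Q'}(\tilde z)\,\zeta^2\,V\Big(\frac{\langle z,Je\rangle}\zeta,\frac{\langle\tilde z,e'\rangle}\zeta\Big),\qquad H(z)=s^{-1}G(z,P^Nz)\quad(z\in U).$$
Then $\|D^kG\|\le C_k\zeta^{2-k}$. By (5.1), $H$ has compact support in $U$.

Call $z\in U\cap Y$ *good* if the argument of $V$ at $(z,P^Nz)$ lies in one of the discs. By averaging over translates of $V$, we may assume that the good points make up a fraction at least $1-\delta$ of $U\cap Y$.

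Apply Lemma 2.1 with $F=1-\beta(t)H(z)$. This is allowed, since $|H|+|\nabla H|=O(\zeta)$ by the bound $\|A_{0N}(\mathbf z)\|\le2s$ from Lemma 3.3(b). The resulting forms $\alpha'$ converge uniformly to $\alpha$. The holonomy $K$ is the time-one map of $J\nabla H$, and $\tau=O(\zeta)$.

**Step 3: Estimating the entropy.** Along a trajectory of $J\nabla H$, the sequence $\mathbf z(z)$ follows the vector field
$$\mathbf X_i(\mathbf z)=s^{-1}\Big(A_{0i}(\mathbf z)\,J\,\partial_1G(z_0,z_N)+A_{iN}(\mathbf z)^{-1}J\,\partial_2G(z_0,z_N)\Big),\qquad0\le i\le N.$$
This formula makes sense on all of $\mathcal N(x,\eta^{1/2})$. By Lemma 3.3(b) and the identity $A^{-1}=-JA^\top J$, the matrices $s^{-1}A_{ij}(\mathbf z)^{\pm1}$ and their derivatives are $\preceq1$ there. Choose $\ell=e^{o(T)}\geq1$ bounding these matrices, and use the norm
$$\|\mathbf w\|_*=\max\{|w_0|,\ |w_N|,\ \ell^{-1}|\mathbf w|\}.$$
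Since $s^{-1}\|A_{0N}(\mathbf z)^{\pm1}\|\le2$, we obtain
$$\|\mathbf X\|_*\le C\zeta,\qquad\|D\mathbf X\|_*\le C,\qquad\|D^k\mathbf X\|_*\preceq\zeta^{1-k}.$$
For the middle estimate, the terms in which the derivative falls on $G$ involve only $w_0,w_N$ and are bounded. The other terms are $\preceq\zeta$.

So the flow of $\mathbf X$ exists up to time one on $\mathcal N(x,\frac12\eta^{1/2})$. Apply Gronwall's inequality to the successive variational equations. The first derivative of the flow is bounded in $\|\cdot\|_*$, and its $k$-th derivative is $\preceq\zeta^{1-k}$.

The map $K$ is the $0$-th component of the time-one map. The delay is the integral along the flow of
$$s^{-1}\Big(\tfrac12\big\langle\partial_1G+A_{0N}(\mathbf z)^{\top}\partial_2G,\ z_0\big\rangle-G\Big).$$
This proves (S3) with $\gamma=2\kappa$.

The $N$-th component of the time-one map is $P^N\circ K$. Lemma 3.3(c) therefore gives
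$$|D(P^N\circ K)(z)\,w|\preceq|w|+|DP^N(z)\,w|\qquad(z\in U).\tag{5.3}$$
Hence (S4) holds with $c=1$ and $b=\Gamma(\alpha)$. The first two assertions now follow from Proposition 4.1.

**Step 4: The cancellation.** Let $z$ be good. By (Y2) and $\|\mathbf X\|_*\le C\zeta$, the cut-offs equal $1$ near its trajectory. Since $H$ is conserved, the argument of $V$ stays on a circle in its disc. By (5.1) and (5.2), the variational equation along this trajectory reads
$$\dot w_0=\tfrac\pi2\langle w_N,e'\rangle\,Je,\qquad\dot w_N=-\tfrac\pi2\langle w_0,Je\rangle\,e',$$
up to errors of size $\preceq\eta\|\mathbf w\|_*$.

Start with the linearized orbit of $w=e/s$. Then $\|\mathbf w\|_*\le2$, and $(w_0,w_N)=(0,e')$ up to an error $\preceq\eta$. Without the errors, the solution is
$$\big(\sin(\pi t/2)\,Je,\ \cos(\pi t/2)\,e'\big),$$
whose second component vanishes at $t=1$. Thus
$$|w|+|D(P^N\circ K)(z)\,w|\preceq\eta,\qquad|DP^N(z)\,w|\ge\tfrac12.\tag{5.4}$$

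For any linear map $A'$, the determinant of the quadratic form $|w|^2+|A'w|^2$ is comparable to $\|\Lambda A'\|^2$. Compare these forms for $D(P^N\circ K)(z)$ and $DP^N(z)$. By (5.3) all relative eigenvalues are $\preceq1$. At good points one of them is $\preceq\eta^2$, by (5.4). Therefore
$$\frac{\|\Lambda D(P^N\circ K)(z)\|}{\|\Lambda DP^N(z)\|}\preceq\begin{cases}1&\text{for all }z\in U,\\ e^{-\kappa T}&\text{for good }z.\end{cases}\tag{5.5}$$

**Step 5: Estimating the exponents.** Extend $K$ by the identity outside the cells. The first return map of $\alpha'$ to $B$ is $g=P^N\circ K$. It preserves $\nu$, and its return time is $T'=T+o(1)$.

On an ergodic component $\nu'$ of $g$, the sum of the positive exponents of the new flow is at most $\int\log\|\Lambda Dg\|\,d\nu'\big/\int T'd\nu'$. The orbits that miss $B$ are unchanged and have measure $o(1)$. It follows that
$$E_{a-\kappa}(\alpha')\le\int_B\big(\log\|\Lambda Dg\|-(a-\kappa)T'\big)_+\,d\nu+o(1).$$
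The integrand is $O(T)$ everywhere, so $B\setminus Y$ contributes $o(1)$.

On $Y$ we use (Y3) and (5.5). The integrand is $o(T)$ where $\Sigma\le a-\kappa$, and also at good points with $\Sigma\le a$. The other points with $\Sigma\le a$ contribute $O(\delta)+o(1)$. Where $\Sigma>a$, the integrand is at most $(h_{\rm top}(\alpha)+o(1))T$ by (E2). This proves the third assertion. ∎

Now fix $\alpha_-<\alpha_+$ and $\varepsilon$ as in Theorem 1.1. Put $h^*=h_{\rm top}(\alpha_+)+\varepsilon$, $\Gamma^*=\Gamma(\alpha_+)+\varepsilon$, and
$$\mathcal U=\{\alpha:\ \alpha_-<\alpha<\alpha_+,\ \ h_{\rm top}(\alpha)<h^*,\ \ \Gamma(\alpha)<\Gamma^*\}.$$
This set is $C^\infty$-open by §2.1. It contains $(1-\delta)\alpha_+$ for small $\delta>0$.

**Corollary 5.2.** *For every $a>0$ we have $\inf_{\mathcal U}E_a=0$.*

*Proof.* Let $a_*$ be the infimum of the $a>0$ for which this holds. By (E2), $a_*<h^*$. Suppose $a_*>0$. Choose $\kappa\in(0,a_*/n]$ with $a_*+(2d+1)\kappa<h^*$, and put $a=a_*+\kappa/2$.

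There are forms $\alpha\in\mathcal U$ with $E_{a_*+\kappa/4}(\alpha)$ arbitrarily small. By upper semicontinuity we can take them generic. For these forms, $\mu\{\Sigma>a\}\le4E_{a_*+\kappa/4}(\alpha)/\kappa$ is arbitrarily small as well. Proposition 5.1 then gives forms in $\mathcal U$ with $E_{a_*-\kappa/2}$ arbitrarily small. This contradicts the definition of $a_*$. ∎

## 6. Lowering the volume

**Proposition 6.1.** $\ \inf_{\alpha\in\mathcal U}\mu_\alpha(M)=\mu_{\alpha_-}(M)$.

*Proof.* Fix a small $\delta>0$.

**Step 1: A radial model.** Let $\varphi:[0,\infty)\to[0,1]$ be smooth and non-increasing, equal to $1$ on $[0,1-\delta]$ and supported in $[0,1)$. Put $p_0=\min(\alpha_-/\alpha_+)$. For $p\in[p_0,1]$ let
$$f_p(u)=1-(1-p)\varphi(u).$$
The map $u\mapsto uf_p(u)$ is a diffeomorphism of $[0,\infty)$. So the identity $\Phi(p,uf_p(u))=f_p(u)$ defines a smooth function $\Phi(p,v)$. It satisfies
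$$\Phi-v\,\partial_v\Phi=\frac{f_p^2}{f_p+uf_p'}\ge c>0,\tag{6.1}$$
where $c$ depends only on $p_0$ and $\varphi$.

Choose $a>0$ so small that $(1+6d)a/c<\min\{h^*,\Gamma^*\}$. By Corollary 5.2 there is a generic $\alpha\in\mathcal U$ with $\mu\{\Sigma>a\}<\delta$. Put $g=\alpha_-/\alpha$, so that $p_0\le g<1$.

**Step 2: The surgery.** For $x\in Y$ with $\Sigma(x)\le a$, take the open dyadic cube containing $x$ whose side $\eta$ lies in $(\frac12e^{-2aT},e^{-2aT}]$. Since $\chi(x)\le a$, Lemma 2.2(b) shows that this cube lies in $W(x,e^{-aT/2})$.

As cells we take finitely many maximal cubes whose tubes fill $M$ up to measure $\delta+o(1)$. Conditions (S1) and (S2) hold with $\kappa=a/2$ and $\gamma=6a$, because cells meeting $W(z,e^{-\gamma T})$ have comparable sides.

Fix a finite packing of the unit cube by disjoint balls of total volume at least $1-\delta$, and scale it into each cell. The balls have radii $\varrho$ comparable to $\eta$. Over each ball use the centred coordinates (2.1).

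The slices $\{t'=\text{const}\}$ have diameter $o(1)$ in $M$. We can therefore choose a smooth function $p(t')\in[p_0,1]$ such that

* $p=1$ outside $[1,L-1]$;
* $p>g$ on every slice;
* $p\le g+\delta$ on the slices with $2\le t'\le L-2$.

By (6.1), Lemma 2.1 applies to $F=\Phi(p(t'),v)$ with $v=|z'|^2/\varrho^2$. The resulting conformal factor is $f=f_{p(t')}(|z'|^2/\varrho^2)$. Thus $\alpha'=f\alpha$ satisfies $\alpha_-<\alpha'\le\alpha$. Moreover $f\le g+\delta$ outside a set of measure $O(\delta)+o(1)$. Hence
$$\mu_{\alpha'}(M)-\mu_{\alpha_-}(M)=\int(f^n-g^n)\,d\mu\le O(\delta)+o(1),$$
with a constant depending only on $n$ and $\mu_{\alpha_+}(M)$.

**Step 3: Estimating the entropy.** By Lemma 2.1, on the ball with centre $z_*$,
$$K(z)=z_*+\exp\Big(-\frac{2J}{\varrho^2}\int_0^L\partial_v\Phi(p(t),v)\,dt\Big)z',$$
$$L+\tau(z)=\int_0^L(\Phi-v\,\partial_v\Phi)(p(t),v)\,dt+\tfrac12\langle Jz_*,K(z)-z\rangle .$$
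The $k$-th derivatives of $K$ and $\tau$ are at most $C_k(L\varrho^{-3})^k\preceq e^{6akT}$. So (S3) holds, with $\mathbf F$ depending only on $z_0$. By (6.1) and Lemma 3.3(b), (S4) holds with the constant $c$ from Step 1 and $b=7a$.

Proposition 4.1 and the choice of $a$ show that $\alpha'\in\mathcal U$ far enough along the sequence. Since $\delta$ was arbitrary, the proposition follows. ∎

## 7. End of the proof

The forms from Proposition 6.1 are close to $\alpha_-$ in measure. A conjugation makes them equal to $\alpha_-$ on a large set.

**Lemma 7.1.** *For all $\varepsilon'>0$ and $\sigma>1$ there is $\delta>0$ with the following property. Let $\alpha=e^u\alpha_-$ with $u>0$, and put $O=\{u<\delta\}$. Then there is a contactomorphism $\psi$ supported in $O$ such that $\alpha_-\le\psi^*\alpha\le\sigma\alpha_-$ on $O$, and $\psi^*\alpha=\alpha_-$ on a subset of $O$ of measure at least $(1-\varepsilon')\mu_{\alpha_-}(O)$.*

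*Proof.* Use Darboux charts for $\alpha_-$, cut them into columns over small cubes, and centre each column by (2.1). In this way $O$ is filled, up to arbitrarily small measure, by disjoint boxes $(-r,r)^{2n-2}\times(-r^2,r^2)$ on which $\alpha_-=dt+\lambda$. Here $r$ is as small as we like. It suffices to treat one box.

Rescale the box to $(-1,1)^d$ and divide the forms by $r^2$. For small $r$ we then have $\|u\|_{C^3}\le2\delta$ on $[-2,2]^d$.

For $s\in[0,1]$ let $R_s$ be the Reeb field of $\alpha_s=e^{su}(dt+\lambda)$. Let $(z_s,t_s)$ be its flow-box coordinates based on $\{t=0\}$. Let $k_s$ solve $R_sk_s=u$ with $k_s=0$ on $\{t=0\}$. On $[-1,1]^d$ we have $(z_s,t_s)=(z,t)+O(\delta)$ and $k_s=O(\delta)$ in the $C^1$ norm. Also $k_s$ has the sign of $t_s$.

Fix a cut-off $b(z,t)\in[0,1]$ with compact support in $(-1,1)^d$ and $t\,\partial_tb\le0$, equal to $1$ near a closed concentric cube $\Omega$ of relative volume $1-\varepsilon'/2$. Let $X_s$ be the contact vector field with
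$$\alpha_s(X_s)=h_s:=-b(z_s,t_s)\,k_s,$$
and let $\psi_s$ be its flow. Since $\mathcal L_{X_s}\alpha_s=(R_sh_s)\alpha_s$, we get
$$\psi_1^*\alpha_1=\exp\Big(\int_0^1(u+R_sh_s)\circ\psi_s\,ds\Big)\alpha_0,\qquad u+R_sh_s=(1-b)u-k_s\,\partial_tb,$$
where $b$ and $\partial_tb$ are evaluated at $(z_s,t_s)$.

The last function takes values in $[0,C\delta]$, with $C$ depending only on $b$. For small $\delta$ it vanishes on a fixed neighbourhood of $\Omega$. The field $X_s$ is supported in the box and has size $O(\delta)$, so the trajectories starting in $\Omega$ stay in that neighbourhood. Thus $\psi_1$ has the required properties. ∎

*Proof of Theorem 1.1.* Take $\sigma=\min(\alpha_+/\alpha_-)$ and $\varepsilon'$ with $\varepsilon'\mu_{\alpha_-}(M)<\varepsilon/2$. Let $\delta$ be given by Lemma 7.1. By Proposition 6.1 there is a form $e^u\alpha_-\in\mathcal U$ with $\mu_{\alpha_-}\{u\ge\delta\}<\varepsilon/2$.

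Put $\alpha=\psi^*(e^u\alpha_-)$, with $\psi$ from Lemma 7.1. This form satisfies (1) and (2). It satisfies (3) because $h_{\rm top}$ and $\Gamma$ are invariant under smooth conjugacy. ∎
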